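\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}

\title{\MakeUppercase{A short proof that connected vertex-transitive graphs of prime-power order are hamiltonian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-transitive graph is one whose vertices form a single orbit under automorphisms.
Maghsoudi, Maru\v{s}i\v{c} and Miraftab recently showed that such a graph is hamiltonian whenever it is connected and its order is a prime power greater than $2$.
We give a short proof, valid also for digraphs, by a single descent through the subgroups of a Sylow subgroup.
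It needs only Sylow's theorem and two textbook facts about $p$-groups.
\end{abstract}

\section*{AI disclosure}

This paper and its proof were produced by an AI system and have not been refereed.
The ideas taken from earlier work are identified in the introduction.

\section{Introduction}

We call a graph or digraph \emph{vertex-transitive} when its automorphism group has just one orbit on vertices.
A question of Lov\'asz~\cite{Lovasz} from 1969, still unanswered, is whether a finite connected graph of this kind must contain a hamiltonian path.
Ma and Zhao~\cite{MaZhao} recently found a cycle through a constant fraction of the vertices.
Earlier work is surveyed in~\cite{KM}.

Complete answers are known for special orders, such as products of two primes~\cite{DKM}.
For powers of a prime $p$, Witte~\cite{Witte} found directed hamiltonian cycles in all strongly connected Cayley digraphs of nontrivial $p$-groups; see also~\cite{Morris} for an account of the method.
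Beyond Cayley graphs, Maru\v{s}i\v{c}~\cite{Marusic} treated the orders up to $p^3$, Chen~\cite{Chen} the order $p^4$, and Zhang~\cite{Zhang} the order $p^5$.
Maghsoudi, Maru\v{s}i\v{c} and Miraftab~\cite{MMM} then dealt with all exponents.
Theirs is the only proof we know of, and our purpose is to give a simpler one.

\begin{thm}\label{thm:main}
For a prime $p$ and an integer $n\ge1$, each strongly connected vertex-transitive digraph on $p^n$ vertices has a directed hamiltonian cycle.
Consequently, if $p^n\ge3$, then each connected vertex-transitive graph on $p^n$ vertices has a hamiltonian cycle.
\end{thm}

The second assertion is the main theorem of~\cite{MMM}.
We include the first because our proof, like theirs, works with digraphs.
For general orders the directed statement is false~\cite{TE}.

The proof runs as follows.
Call a group $K$ of automorphisms \emph{layered} if its orbits can be ordered cyclically so that the arcs from each orbit to the next form a strongly connected spanning subdigraph.
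A Sylow $p$-subgroup $P$ of the automorphism group is transitive, hence layered, and the theorem says that the trivial group is layered.
We descend from $P$ to $\{1\}$ through layered groups $K$ while maintaining one condition:
\begin{center}
\emph{the subgroup $K^*$ generated by the vertex stabilizers of $K$ is normal in $P$.}
\end{center}
If $K^*\ne K$, a subgroup of index $p$ splits every layer and leaves $K^*$ unchanged.
If $K^*=K$, a subgroup of index $p$ that is normal in $P$ leaves the layers unchanged.

The first of these steps, Lemma~\ref{lem:split}, adapts the induction step of the cyclic-layer lemma of~\cite{MMM}, which covers the case $K^*=\{1\}$ and builds on~\cite{Witte}.
In particular, the choice of a basis in that lemma comes from~\cite{MMM}, and maximal subgroups are also used there to prove connectedness and transitivity.
What is new is to keep the stabilizers throughout and control them by the condition above.
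The few lines of Lemma~\ref{lem:shrink} then replace the whole reduction to a semiregular group in~\cite[Section~3]{MMM}.
That reduction uses a minimal transitive subgroup, Zhang's commutator lemma~\cite[Lemma~2.3]{Zhang}, three lemmas on the connectedness of a lift, and a second induction over quotient graphs, with separate cases for Cayley graphs and for quotients of order two.
None of these is needed here, and Witte's theorem is not assumed.

The splitting step is proved in Section~2, where Witte's theorem follows from it.
The descent is carried out in Section~3.

Groups, graphs and digraphs are finite, graphs are simple, and digraphs have at least two vertices.
All walks are directed, and $x\to y$ denotes an arc.
\emph{Strongly connected} means that there is a walk from $x$ to $y$ for all vertices $x$ and $y$.
Groups act on the left, and $K_x$ is the stabilizer of $x$ in $K$.

\section{Results}

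\begin{defn}\label{def:layered}
Let $X$ be a digraph and let $K\le\Aut(X)$. Put
\[
K^*=\langle K_x : x\in V(X)\rangle .
\]
A numbering $(B_i)_{i\in\Z_m}$ of the $K$-orbits, where $m\ge1$ is the number of orbits, determines a \emph{layer digraph}.
Its vertex set is $V(X)$, and its arcs are the arcs of $X$ that go from $B_i$ to $B_{i+1}$ for some $i\in\Z_m$.
We say that $K$ is \emph{layered} if some numbering has a strongly connected layer digraph.
\end{defn}

\begin{exa}\label{exa:ends}
If $K$ is transitive, then $m=1$ and the layer digraph is $X$ itself, so $K$ is layered exactly when $X$ is strongly connected.
If $K=\{1\}$ is layered, then each $B_i$ is a single vertex, and strong connectivity forces an arc from $B_i$ to $B_{i+1}$ for every $i$.
These arcs form a directed hamiltonian cycle of $X$.
\end{exa}

The two facts about $p$-groups that we need are the following.

\begin{lem}[{\cite[Section~6.1, Theorem~1]{DF}}]\label{lem:pgroups}
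Let $P$ be a $p$-group.
\begin{enumerate}
\item[\rm(a)] The maximal subgroups of $P$ are normal and of index $p$.
\item[\rm(b)] If $\{1\}\ne K\trianglelefteq P$, then some subgroup of index $p$ in $K$ is normal in $P$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:split}
Let $X$ be a digraph and let $K\le\Aut(X)$ be a layered $p$-group with $K^*\ne K$.
Then $K$ has a layered subgroup $M$ of index $p$ with $M^*=K^*$.
\end{lem}

\begin{proof}
Number the $K$-orbits as $(B_i)_{i\in\Z_m}$ so that the layer digraph $Y$ is strongly connected.
Let $F$ be the intersection of the maximal subgroups of $K$ that contain $K^*$; there is at least one.
By Lemma~\ref{lem:pgroups}(a), $F$ is normal in $K$ and $K/F$ embeds in a product of groups of order $p$.
So $K/F$ is a nonzero vector space over $\mathbb F_p$.

As $F$ is a proper subgroup containing every stabilizer, it is not transitive on $B_0$.
Take a walk in $Y$ between two different $F$-orbits in $B_0$, and cut it into pieces of length $m$.
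Some piece $v_0\to\dots\to v_m$ has its ends in different $F$-orbits in $B_0$, so $v_m=bv_0$ with $b\in K\setminus F$.
The rule
\[
v_{i+m}=bv_i\qquad(i\ge0)
\]
extends this piece to an infinite walk with $v_i\in B_i$.
The walk is periodic because $b$ has finite order. Put
\[
U=\{u\in K : v_i\to uv_{i+1}\text{ is an arc of $X$ for some }i\ge0\}.
\]

\begin{clm}
$K=\langle b,U\rangle$.
\end{clm}

\begin{proof}[Proof of Claim]
Given $g\in K$, take a walk of positive length in $Y$ from $v_0$ to $gv_0$.
Its length is $km$ for some $k$, and $gv_0=gb^{-k}v_{km}$.
Its $i$th vertex lies in $B_i$, so we can write it as $g_iv_i$, where $g_i\in K$, $g_0=1$ and $g_{km}=gb^{-k}$.
Applying $g_i^{-1}$ to the arc $g_iv_i\to g_{i+1}v_{i+1}$ shows that $g_i^{-1}g_{i+1}\in U$.
The product of these elements, in order, is $gb^{-k}$.
\end{proof}

By the claim, there are $u_1,\dots,u_r\in U$, with $r\ge0$, such that $bF,u_1F,\dots,u_rF$ is a basis of $K/F$. Let
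\[
M=\langle F,u_1,\dots,u_r\rangle .
\]
Then $M$ is normal of index $p$ in $K$, and $b\notin M$.
Since $M$ contains every $K_x$, we have $M^*=K^*$, and $B_i$ splits into the $p$ distinct $M$-orbits $Mb^jv_i=Mv_{i+jm}$, with $j$ taken modulo $p$.
Hence $(Mv_i)_{i\in\Z_{pm}}$ is a numbering of the $M$-orbits.
Its layer digraph $Y'$ is preserved by $K=\langle M,b\rangle$, because $bMv_i=Mv_{i+m}$.

It remains to show that $Y'$ is strongly connected.
Write $x\leadsto y$ if $Y'$ has a walk from $x$ to $y$.
Our periodic walk lies in $Y'$, so $gv_i\leadsto gv_j$ for all $g\in K$ and all $i,j\ge0$.
The set
\[
A=\{g\in K : v_0\leadsto gv_0\}
\]
contains $b$ and is closed under multiplication, so it is a subgroup.
It contains each $u\in U\cap M$, because $v_0\leadsto v_i\to uv_{i+1}\leadsto uv_0$ in $Y'$ for a suitable $i$.
In particular, $A$ contains $u_1,\dots,u_r$ and every $K_{v_i}$, as these all lie in $U\cap M$.

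Suppose that $A$ lies in a maximal subgroup $L$ of $K$.
Each $K_x$ is conjugate in $K$ to some $K_{v_i}$, and $L$ is normal, so $L$ contains $K^*$ and therefore $F$.
Then $L\ge\langle F,b,u_1,\dots,u_r\rangle=K$, which is absurd.
Thus $A=K$.
For all $g,h\in K$ we now have $g^{-1}h\in A$, and so
\[
gv_i\leadsto gv_0\leadsto hv_0\leadsto hv_j\qquad(i,j\ge0).
\]
Every vertex has the form $gv_i$, so $Y'$ is strongly connected.
\end{proof}

\begin{cor}[Witte~\cite{Witte}]
If a Cayley digraph of a nontrivial $p$-group is strongly connected, then it has a directed hamiltonian cycle.
\end{cor}

\begin{proof}
The group $K$ of left translations is layered and has $K^*=\{1\}$.
Apply Lemma~\ref{lem:split} until the trivial group is reached.
\end{proof}

\section{Vertex-transitive graphs}

Lemma~\ref{lem:split} does not apply when $K^*=K$.
In that case transitivity lets us shrink the group without changing its orbits.

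\begin{lem}\label{lem:shrink}
Let $X$ be a digraph, let $P\le\Aut(X)$ be a transitive $p$-group, and let $\{1\}\ne K\trianglelefteq P$ with $K^*=K$.
Then $K$ has a subgroup $M$ of index $p$ that is normal in $P$ and has the same orbits as $K$.
\end{lem}

\begin{proof}
Take $M$ from Lemma~\ref{lem:pgroups}(b).
The stabilizers $K_x$ are conjugate in $P$, since $gK_xg^{-1}=K_{gx}$ for $g\in P$.
If $M$ contained one of them, it would contain all of them, and hence $K^*=K$.
So for every vertex $x$ we have $K=MK_x$, which gives $Kx=Mx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a strongly connected vertex-transitive digraph on $p^n$ vertices, and let $P$ be a Sylow $p$-subgroup of $G=\Aut(X)$.
For any vertex $x$, the number $p^n=|G:G_x|$ divides $|G:P_x|=|G:P|\,|Px|$.
It therefore divides $|Px|$, and $P$ is transitive.

If $N\trianglelefteq P$, then conjugation by $P$ permutes the stabilizers $N_x$, so $N^*\trianglelefteq P$.
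Choose a subgroup $K\le P$ of least order such that
\[
K\text{ is layered}\qquad\text{and}\qquad K^*\trianglelefteq P .
\]
Such a subgroup exists because $P$ has both properties.
Suppose that $K\ne\{1\}$.

If $K^*\ne K$, then Lemma~\ref{lem:split} gives a smaller layered subgroup $M$ with $M^*=K^*\trianglelefteq P$.
If $K^*=K$, then $K\trianglelefteq P$, and Lemma~\ref{lem:shrink} gives a smaller subgroup $M\trianglelefteq P$ with the same orbits.
Again $M$ is layered and $M^*\trianglelefteq P$.
Both cases contradict the choice of $K$.
Hence $K=\{1\}$, and $X$ has a directed hamiltonian cycle by Example~\ref{exa:ends}.

For a connected vertex-transitive graph, apply this to the digraph with arcs $x\to y$ and $y\to x$ for each edge $xy$.
When $p^n\ge3$, the directed cycle uses no edge twice, so it is a hamiltonian cycle of the graph.
\end{proof}

We close by tracing the descent in a graph that is not a Cayley graph.

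\begin{exa}
For $p\ge5$, the last example of~\cite{MMM} is a connected non-Cayley graph of order $p^4$ with a transitive group $P=\langle s,t\rangle$ of order $p^5$ and exponent $p$.
A vertex stabilizer is generated by $c=[s,t]$, and the elements $d=[s,c]$ and $e=[t,c]$ generate a central subgroup of order $p^2$.
Thus $P^*=\langle c,d,e\rangle$ has index $p^2$.
Two applications of Lemma~\ref{lem:split} lead from $P$ to $P^*$, which has $p^2$ layers and is generated by its stabilizers.
Lemma~\ref{lem:shrink} replaces $P^*$ by $\langle d,e\rangle$, which has the same layers and trivial stabilizers.
Two further applications of Lemma~\ref{lem:split} give $p^4$ layers of one vertex each, that is, a hamiltonian cycle.
\end{exa}

\section*{Data Availability}

This work relies on no data or computation.

\section*{Declarations}

There are no competing interests to report.

\end{document}
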